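\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inj}{Inj}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\XGP}{\mathcal{X}\text{-}\mathcal{GP}}
\newcommand{\pZ}{\perp_{\mathbb{Z}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[Vop\v{e}nka's Principle and Gorenstein Projective modules]{Vop\v{e}nka's Principle, Gorenstein Projective modules, and singly-generated localizing subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cox proved that Vop\v{e}nka's Principle is equivalent to Maximum Deconstructibility. He asked whether it already follows from the application that motivated the latter: that the $\mathcal{X}$-Gorenstein Projective modules are deconstructible, for every class $\mathcal{X}$ over every ring. We prove that it does. Vop\v{e}nka's Principle is also equivalent to the assertion that every localizing subcategory of the derived category of a ring is singly-generated (yielding the converse of a theorem of Casacuberta, Guti\'errez, and Rosick\'y). Along the way we show that if $V=L$, then there is a ring over which the ordinary Gorenstein Projective modules are not deconstructible.
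\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{X}$ be a class of left modules over a unital ring $R$. A module is \textbf{$\boldsymbol{\mathcal{X}}$-Gorenstein Projective} if it is a kernel in an exact complex of projective modules
\[
\cdots \longrightarrow P^{-1}\longrightarrow P^0 \longrightarrow P^1 \longrightarrow \cdots
\]
that stays exact under $\Hom_R(-,X)$ for all $X\in\mathcal{X}$. We write $\XGP$ for the class of these modules, and $\GP$ when $\mathcal{X}$ is the class of projectives. To do homological algebra relative to such a class one needs precovers. The usual way to get them is to show that the class is \textbf{deconstructible}, i.e., that it consists of the transfinite extensions of some set of modules.

The known deconstructibility theorems for $\GP$ over arbitrary rings use large cardinals. \v{S}aroch obtained the result from a proper class of strongly compact cardinals (see \cite{CS} and \cite[Theorem 1.5]{CoxMD}). Cox \cite{CoxMD} showed that Vop\v{e}nka's Principle makes every class $\XGP$ deconstructible, and isolated for this purpose a general principle called \emph{Maximum Deconstructibility}. In \cite{CoxVP} he proved that Vop\v{e}nka's Principle is equivalent to Maximum Deconstructibility, and to the assertion that all torsion classes of abelian groups are singly-generated. That paper ends by asking whether deconstructibility of the classes $\XGP$ is enough to recover Vop\v{e}nka's Principle.

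There is a parallel question for the derived category $\mathbf{D}(R)$. A \textbf{localizing subcategory} is a triangulated subcategory closed under coproducts; it is \textbf{singly-generated} if it is the smallest one containing some object. Addressing a question of Neeman, Casacuberta, Guti\'errez, and Rosick\'y \cite{CGR} proved from Vop\v{e}nka's Principle that all localizing subcategories are singly-generated in the homotopy category of any stable combinatorial model category, and so in $\mathbf{D}(R)$. They left open whether a large cardinal assumption is needed.

We answer both questions, extending the list of equivalences in \cite{CoxVP}.

\begin{theorem}\label{thm_Main}
The following are equivalent:
\begin{enumerate}
\item\label{it_VP} Vop\v{e}nka's Principle.
\item\label{it_MD} Maximum Deconstructibility.
\item\label{it_XGP} For every ring $R$ and every class $\mathcal{X}$ of $R$-modules, $\XGP$ is deconstructible.\footnote{Our definition of $\XGP$ is that of \cite{CS,CoxMD}. In the last section of \cite{CoxVP}, $\Ext^1(-,\mathcal{X})$ is required to vanish only on the kernel in question. The proof of \eqref{it_XGP} $\implies$ \eqref{it_VP} applies without change to that variant.}
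\item\label{it_Loc} For every ring $R$, every localizing subcategory of $\mathbf{D}(R)$ is singly-generated.
\item\label{it_Closed} For every ring $R$, every localizing subcategory of $\mathbf{D}(R)$ that is the left orthogonal of a class of objects is singly-generated.
\end{enumerate}
\end{theorem}

The first step of the proof also gives information about the ordinary Gorenstein Projective modules: their deconstructibility is not a theorem of ZFC. For regular $\tau$, an ultrafilter is \textbf{$\boldsymbol{\tau}$-indecomposable} if every function into $\tau$ is bounded on a set in the ultrafilter.

\begin{theorem}\label{thm_GP}
Suppose $\GP$ is deconstructible over every ring. Then there are arbitrarily large regular $\tau$ such that every sufficiently large regular cardinal carries a uniform $\tau$-indecomposable ultrafilter. In particular, if $V=L$, there is a ring over which $\GP$ is not deconstructible.
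\end{theorem}

The argument of \cite{CoxVP}, like that of Ben Yassine and Trlifaj \cite{BT}, uses a functor of Prze\'zdziecki \cite{Prz} to make $\Hom$ vanish between the members of a proper class of groups. Here we need $\Ext^n$ to vanish for all $n$ at once, and we need a single module or complex to be orthogonal in this sense to a proper class of modules. We arrange this with infinite tensor products, in which $n$ factors suffice to kill $\Ext$ below degree $n$. We also use Prze\'zdziecki's linearization of graphs, in Lemma \ref{lem_Graphs}.

Theorem \ref{thm_GP} is a relative of the theorem of Cox, Poveda, and Trlifaj \cite{CPT}, based on Bagaria and Magidor \cite{BM}, that $\{A:\Hom(A,\mathbb{Z})=0\}$ is deconstructible exactly when there is an $\omega_1$-strongly compact cardinal. The idea of extracting a filter from a homomorphism on a reduced power comes from that line of work. Zhang \cite{Zhang} recently constructed rings over which $\GP$ is strictly larger than the deconstructible class $\mathcal{PGF}$ of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}; triangular matrix rings, which we use in Section \ref{sec_GP}, appear there too. Casacuberta and Guti\'errez \cite{CG} proved a counterpart of \eqref{it_VP} $\iff$ \eqref{it_Loc} for the Weak Vop\v{e}nka Principle. It concerns reflectivity of subcategories closed under products and fibres, which need not be triangulated.

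\section{Preliminaries}\label{sec_Prelims}

Following \cite[Chapter 6]{AR}, \textbf{Vop\v{e}nka's Principle} is the statement that no proper class of graphs is rigid. Here a class is \textbf{rigid} if the only homomorphisms between its members are identities. Statements about all classes may be read in G\"odel--Bernays set theory, or as schemes. We will not need the definition of Maximum Deconstructibility. Regular cardinals are infinite, and a poset is $\mu$-directed if its subsets of size $<\mu$ have upper bounds.

Throughout, $k$ is the field with two elements. Vector spaces, algebras, and unadorned tensor products are over $k$, and $k[S]$ is the vector space with basis $S$. Right modules are regarded as left modules over the opposite algebra.

For modules or complexes $H$ and $Y$ over a ring $\Lambda$, put $\Ext^n_\Lambda(H,Y)=\Hom_{\mathbf{D}(\Lambda)}(H,Y[n])$. We use the following notation:
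\begin{itemize}
\item $\mathcal{H}^{\perp_1}$ is the class of modules $Y$ with $\Ext^1(H,Y)=0$ for all $H\in\mathcal{H}$.
\item $\mathcal{H}^{\pZ}$ is the class of complexes $Y$ with $\Ext^n(H,Y)=0$ for all $H\in\mathcal{H}$ and all $n\in\mathbb{Z}$.
\end{itemize}
Left orthogonals are defined dually. A class of modules or complexes is \textbf{eventually closed} if, for some regular $\mu$, it is closed under $\mu$-directed colimits of modules or complexes, respectively. The same then holds for all larger $\mu$.

\begin{fact}\label{fact_Closed}\leavevmode
\begin{enumerate}
\item If $\mathcal{C}$ is deconstructible, then $\mathcal{C}^{\perp_1}$ is eventually closed.
\item If ${}^{\pZ}(\mathcal{H}^{\pZ})$ is singly-generated, then $\mathcal{H}^{\pZ}$ is eventually closed.
\end{enumerate}
\end{fact}
\begin{proof}
In the first case, Eklof's Lemma \cite[Lemma 6.2]{GT} gives $\mathcal{C}^{\perp_1}=S^{\perp_1}$ for a single module $S$. In the second, $\mathcal{H}^{\pZ}=S^{\pZ}$ for a generator $S$. If $Q$ is a K-projective resolution of $S$, the total Hom complex $\Hom^\bullet(Q,-)$ commutes with $\mu$-directed colimits for all large $\mu$.
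\end{proof}

We pass from $\pZ$ to Gorenstein Projectives by the familiar device of differential modules (cf.\ \cite{RZ}). Let $\Lambda$ be an algebra and $\Lambda[\varepsilon]=\Lambda\otimes k[\varepsilon]/(\varepsilon^2)$. For a $\Lambda$-module $H$, let $F_n(H)=\Lambda^{\otimes(n+1)}\otimes H$ be its bar resolution, and put $\widehat{H}=\bigoplus_n F_n(H)$. For a complex $Y$, put $Y^\Pi=\prod_n Y^n$. Both are $\Lambda[\varepsilon]$-modules, with $\varepsilon$ acting as the differential $d$.

\begin{lemma}\label{lem_Fold}
There is an exact sequence $0\to\widehat H\to T\to\widehat H\to 0$ with $T$ projective over $\Lambda[\varepsilon]$. For every complex $Y$,
\[
\Ext^1_{\Lambda[\varepsilon]}(\widehat H,Y^\Pi)\simeq\prod_{n\in\mathbb{Z}}\Ext^n_\Lambda(H,Y).
\]
Moreover, $\widehat{H}^{\perp_1}$ contains all projective $\Lambda[\varepsilon]$-modules.
\end{lemma}
\begin{proof}
Let $T=\Lambda[\varepsilon]\otimes_\Lambda\widehat H$. The map $b\mapsto 1\otimes db+\varepsilon\otimes b$ identifies $\widehat H$ with the kernel of the multiplication $T\to\widehat H$. Splicing gives a periodic projective resolution of $\widehat H$. Hence $\Ext^1(\widehat H,Y^\Pi)$ is the homology of $f\mapsto fd+df$ on
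\[
\Hom_\Lambda(\widehat H,Y^\Pi)=\prod_{n,m}\Hom_\Lambda(F_n(H),Y^m).
\]
This is the product of all terms of $\Hom^\bullet_\Lambda(F_\bullet(H),Y)$, which proves the formula. Finally, every free $\Lambda[\varepsilon]$-module is $Y^\Pi$ for a contractible two-term complex $Y$.
\end{proof}

Note that if $0\to M\to T\to M\to 0$ is exact, $T$ is projective, and $M\in{}^{\perp_1}\mathcal{X}$, then splicing shows $M\in\XGP$.

\begin{fact}\label{fact_Tensor}
Let $G$ be an $A$-module, $H$ a $\Lambda$-module, and $Y$ a complex of $A\otimes\Lambda$-modules. If $\Ext^j_\Lambda(H,Y)=0$ for all $j<n$, then $\Ext^j_{A\otimes\Lambda}(G\otimes H,Y)=0$ for all $j<n$, and
\[
\Ext^n_{A\otimes\Lambda}(G\otimes H,Y)\simeq\Hom_A\big(G,\Ext^n_\Lambda(H,Y)\big).
\]
\end{fact}
\begin{proof}
If $Q$ and $Q'$ are projective resolutions of $G$ and $H$, then $Q\otimes Q'$ is one of $G\otimes H$, and $\Hom^\bullet(Q\otimes Q',Y)=\Hom^\bullet_A(Q,\Hom^\bullet_\Lambda(Q',Y))$.
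\end{proof}

Given vector spaces $G_i$ with nonzero base points $g_i$, we let $\bigotimes_{i<\omega}G_i$ be the colimit of the spaces $G_0\otimes\dots\otimes G_{n-1}$ along the maps $x\mapsto x\otimes g_n$. An algebra has base point $1$. If each $G_i$ is an $A$-module, then $\bigotimes_i G_i$ is an $A^{\otimes\omega}$-module. It is the tensor product of any finitely many of its factors with the product of the remaining ones, so Fact \ref{fact_Tensor} applies to it.

Next we introduce a way to measure how $\Ext$ depends on its coefficients. By a \textbf{functor} we mean an additive functor $\Theta$ defined on vector spaces, with values in vector spaces or in modules over an algebra. Since inclusions $W'\subseteq W$ split, we regard $\Theta(W')$ as a submodule of $\Theta(W)$. Given a basis $I$ of $W$, a set $S\subseteq I$ \textbf{supports} $x\in\Theta(W)$ if $x\in\Theta(k[S])$. Equivalently, $\Theta(e_S)x=x$, where $e_S$ is the coordinate projection. So the intersection of two supports of $x$ is a support of $x$, and $\emptyset$ supports only $0$.

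\begin{definition}
Let $\tau$ be regular. A functor $\Theta$ is \textbf{$\boldsymbol{\tau}$-small} if for every $W$, each $x\in\Theta(W)$ lies in $\Theta(W')$ for some $W'\subseteq W$ of dimension $<\tau$.
\end{definition}

Such a functor is determined by its restriction to spaces of dimension $<\tau$. The $\tau$-small functors are closed under quotients, subfunctors (apply a projection onto $W'$), and extensions. If $\Theta$ is $\tau$-small, then so is $\Theta(-\otimes W)$ for every $W$, and the product $\Theta^\tau$ of $\tau$ copies of $\Theta$ is $\tau^+$-small.

\begin{definition}
Let $\tau\le\sigma$ be regular and let $P$ be a directed poset. An ideal $\mathcal{I}$ of subsets of $P$ is \textbf{fine} if $P\notin\mathcal{I}$ and $\{q: q\not\ge p\}\in\mathcal{I}$ for all $p\in P$. It has \textbf{caliber $\boldsymbol{(\sigma,\tau)}$} if, whenever $S_i\notin\mathcal{I}$ for $i<\sigma$, some point belongs to $S_i$ for at least $\tau$ many $i$.

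$\K(\tau,\sigma)$ is the statement that for some cardinal $\nu$, every $\nu$-directed poset carries a fine ideal of caliber $(\sigma,\tau)$. We call $\nu$ a \textbf{witness}.
\end{definition}

For example, an $\omega_1$-strongly compact cardinal witnesses $\K(\omega,\omega)$, via the duals of countably complete ultrafilters.

For an infinite cardinal $\nu$, call a module \textbf{$\boldsymbol{\nu}$-cyclic} if each of its subsets of size $\le\nu$ is contained in a cyclic projective submodule. This strengthens the $\nu$-reducing property of \cite{EGT}. If $G$ and $H$ are $\nu$-cyclic over $A$ and $\Lambda$, then $G\otimes H$ is $\nu$-cyclic over $A\otimes\Lambda$.

The next lemma is used in the proofs of both theorems. Its use of the diagonal map into a reduced power is in the spirit of the $\lambda$-pure-injectivity arguments of \cite{CS}.

\begin{lemma}\label{lem_Small}
Let $\tau_0\le\dots\le\tau_n$ be regular, and suppose $\nu\ge\tau_n$ witnesses $\K(\tau_j,\tau_{j+1})$ for all $j<n$. Let $B$ be a $\nu$-cyclic $\Lambda$-module, and $\Theta$ a $\tau_0$-small functor with values in $\Lambda$-modules. Then $\Ext^n_\Lambda(B,\Theta(-))$ is $\tau_n$-small.
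\end{lemma}
\begin{proof}
We use induction on $n$. Write $\tau=\tau_0$, and let $W$ be a space with basis $I$.

Suppose $n=0$, and let $f:B\to\Theta(W)$. We need a set of size $<\tau$ that supports all values of $f$. If there is none, recursively choose $b_i\in B$ and sets $S_i$ of size $<\tau$, for $i<\tau$, such that $S_i$ supports $f(b_i)$ but $\bigcup_{j<i}S_j$ does not. All $b_i$ lie in one cyclic submodule $\Lambda b$. Let $S$ be a support of $f(b)$ of size $<\tau$; it supports every $f(b_i)$. By regularity there is an $i$ with $S\cap\bigcup_{j<\tau}S_j\subseteq\bigcup_{j<i}S_j$. Then $S\cap S_i$ is a support of $f(b_i)$ contained in $\bigcup_{j<i}S_j$, a contradiction.

Now suppose $n>0$, and write $\sigma=\tau_1$. Let $P$ be the poset of cyclic projective submodules of $B$. It is $\nu$-directed, so it carries a fine ideal $\mathcal{I}$ of caliber $(\sigma,\tau)$. Let $N^*=N^P/\mathcal{I}$ denote the reduced power of a module $N$.

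The diagonal map $N\to N^*$ induces zero on $\Ext^n_\Lambda(B,-)$. Indeed, let $c:F_n(B)\to N$ be a cocycle. Each $p\in P$ is projective, so there is $h_p:F_{n-1}(p)\to N$ with $h_pd=c\restriction F_n(p)$. By fineness, each $z\in F_{n-1}(B)$ lies in $F_{n-1}(p)$ for $\mathcal{I}$-almost all $p$. So $z\mapsto[h_p(z)]_p$ is a homomorphism into $N^*$, and its coboundary is the image of $c$.

Let
\[
E(W)=\bigcup\{\Theta(W')^*: W'\subseteq W,\ \dim W'<\sigma\}\subseteq\Theta(W)^*.
\]
Then $E$ is a $\sigma$-small functor, and the diagonal embeds $\Theta$ in $E$. We show that $\Theta(W)\to E(W)$ factors through the diagonal $\Theta(W)\to\Theta(W)^*$.

Let $y=[y_p]_p\in\Theta(W)^*$, and choose a support $S_p$ of $y_p$ of size $<\tau$. There is a set $Z_y\subseteq I$ of size $<\sigma$ such that
\begin{equation}\label{eq_Root}
\{p: S_p\cap Z\ne\emptyset\}\in\mathcal{I}\quad\text{for every } Z\subseteq I\setminus Z_y\text{ of size}<\sigma.
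\end{equation}
Otherwise we could recursively choose $\sigma$ many pairwise disjoint sets $Z$ for which the displayed set is not in $\mathcal{I}$. By the caliber assumption some $S_p$ would meet $\tau$ many of them, which is impossible.

By \eqref{eq_Root}, $[\Theta(e_Z)y_p]_p$ is the same element of $E(W)$ for all $Z\supseteq Z_y$ of size $<\sigma$. Call this eventual value $r(y)$. Each $\Theta(e_Z)^*$ is $\Lambda$-linear, so $r:\Theta(W)^*\to E(W)$ is a homomorphism, and it fixes the diagonal. This is the desired factorization.

Thus $\Theta(W)\to E(W)$ induces zero on $\Ext^n_\Lambda(B,-)$ for every $W$. So the natural connecting map
\[
\Ext^{n-1}_\Lambda\big(B,(E/\Theta)(W)\big)\longrightarrow\Ext^n_\Lambda\big(B,\Theta(W)\big)
\]
is onto. Since $E/\Theta$ is $\tau_1$-small, the induction hypothesis finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_GP}}\label{sec_GP}

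For a module $N$ and a directed poset $P$, let
\[
N^{[P]}=\varinjlim_{p\in P}N^{\{q\,:\,q\ge p\}}.
\]
This is $N^P$ modulo the functions that vanish on a tail of $P$.

\begin{proposition}\label{prop_NoK}
Suppose $\K(\tau,\tau)$ fails for all sufficiently large regular $\tau$. Then there are an algebra $\Lambda$ and a $\Lambda$-module $Y$ with the following property. For every regular $\mu$, there are a $\Lambda$-module $H$ and a $\mu$-directed poset $P$ such that
\begin{enumerate}
\item $Y\otimes W\in H^{\pZ}$ for every vector space $W$; and
\item $\Hom_\Lambda(H,Y^{[P]})\ne0$.
\end{enumerate}
\end{proposition}

Assume the hypothesis of the proposition. We fix a cardinal $\nu$ according to two cases.
\begin{itemize}
\item \textbf{Case 1:} there is a regular $\tau_*$ such that $\K(\tau_*,\sigma)$ fails for all regular $\sigma\ge\tau_*$. Then $\K(\tau,\sigma)$ fails whenever $\tau_*\le\tau\le\sigma$. Let $\nu=\tau_*^{+\omega}$.
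\item \textbf{Case 2:} there is no such $\tau_*$. Then we can choose regular $\tau_0\le\tau_1\le\cdots$ such that, for all $j$, $\K(\tau_j,\tau_{j+1})$ holds and $\K(\tau_j,\tau_j)$ fails. Let $\nu\ge\sup_j\tau_j$ witness every $\K(\tau_j,\tau_{j+1})$.
\end{itemize}

Let $U=k^\nu$ and $A=\End_k(U)$. Every vector space of cardinality $2^\nu$ is isomorphic to $U$. So for each regular $\tau\le\nu$ we may fix $\pi_i\in A$ ($i<\tau$) such that $u\mapsto(\pi_iu)_{i<\tau}$ is an isomorphism from $U$ onto the space of eventually zero $\tau$-sequences in $U$. We suppress the dependence of $\pi_i$ on $\tau$. Call an $A$-module $N$
\begin{itemize}
\item \textbf{$\boldsymbol{\tau}$-bounded} if for each $x\in N$, $\pi_ix=0$ for all sufficiently large $i<\tau$;
\item \textbf{$\boldsymbol{\tau}$-separated} if $\pi_0x=0$ whenever $x\in N$ and $\pi_ix=\pi_0x$ for all $i<\tau$.
\end{itemize}
The first property implies the second. If $\Theta$ is $\tau$-small then $\Theta(U)$ is $\tau$-bounded, because the $\pi_i$ eventually vanish on any subspace of dimension $<\tau$.

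\begin{lemma}\label{lem_Reduced}
Let $P$ be directed, and let $\tau\le\sigma$ be regular with $\tau\le\nu$.
\begin{enumerate}
\item\label{red_Cyc} If $P$ is $(2^\nu)^+$-directed, then the $A$-module $U^{[P]}$ is $\nu$-cyclic.
\item\label{red_Bdd} If $P$ has no fine ideal of caliber $(\tau,\tau)$, then $\Hom_A(U^{[P]},N)=0$ for every $\tau$-bounded $N$.
\item\label{red_Sep} If $P$ has no fine ideal of caliber $(\sigma,\tau)$, then $\Hom_A(U^{[P]},N)=0$ for every $\tau$-separated $N$ with $|N|<\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{red_Cyc} Since $U\simeq U^\nu$, any $\nu$ functions $P\to U$ are $A$-multiples of a single function $f$. The span of $\{f(q):q\ge p\}$ decreases with $p$. As $P$ is $|U|^+$-directed, it is eventually constant. If $e\in A$ is a projection onto its eventual value, the annihilator of $[f]$ is $A(1-e)$. So $A[f]\simeq Ae$ is projective.

For the other two parts, suppose $m:U^{[P]}\to N$ is nonzero. Then
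\[
\mathcal{I}=\{S\subseteq P: m[f]=0\text{ for every $f$ that vanishes outside }S\}
\]
is a fine ideal. Take sets $S_i\notin\mathcal{I}$ showing that it lacks the relevant caliber, and choose $f_i$ vanishing outside $S_i$ with $m[f_i]\ne0$. In \eqref{red_Bdd} there are $\tau$ indices. In \eqref{red_Sep} there are $\sigma>|N|$ of them; keep $\tau$ many for which $m[f_i]$ has the same value, and renumber these by $\tau$.

No point lies in $\tau$ many $S_i$, so each sequence $(f_i(q))_{i<\tau}$ is eventually zero. Hence there is an $f:P\to U$ with $\pi_if=f_i$ for all $i<\tau$. Then $\pi_im[f]=m[f_i]$ for all $i$, which contradicts the assumption on $N$ in either case.
\end{proof}

\begin{lemma}\label{lem_Depth}
For every $n<\omega$ and every regular $\mu$, there are $\mu$-directed posets $P_1,\dots,P_n$ such that $H=U^{[P_1]}\otimes\dots\otimes U^{[P_n]}$ satisfies
\[
\Ext^j_{A^{\otimes n}}(H,U^{\otimes n}\otimes W)=0\quad\text{for all $j<n$ and all vector spaces $W$}.
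\]
\end{lemma}
\begin{proof}
We may assume $\mu>2^\nu$. In both cases we use induction on $n$, starting with $H=k$ for $n=0$.

Suppose first that Case 2 holds and that $H$ works for $n$. Choose a $\mu$-directed $P$ with no fine ideal of caliber $(\tau_n,\tau_n)$. The module $H$ is $\nu$-cyclic by Lemma \ref{lem_Reduced}\eqref{red_Cyc}. So for each $W$, the functor
\[
\Psi(Z)=\Ext^n_{A^{\otimes n}}(H,Z\otimes U^{\otimes n}\otimes W)
\]
is $\tau_n$-small by Lemma \ref{lem_Small}. Thus $\Psi(U)$ is $\tau_n$-bounded, and $\Hom_A(U^{[P]},\Psi(U))=0$. By Fact \ref{fact_Tensor}, $U^{[P]}\otimes H$ works for $n+1$.

Now suppose Case 1 holds. We prove a stronger statement: for each regular $\tau$ with $\tau_*\le\tau<\nu$, the posets can be chosen so that
\begin{equation}\label{eq_Strong}
\Ext^j_{A^{\otimes n}}\big(H,\Theta(U^{\otimes n}\otimes W)\big)=0
\end{equation}
for all $j<n$, all $W$, and all $\tau$-small functors $\Theta$ into vector spaces with $|\Theta(U)|\le2^\nu$. The lemma is the case of the identity functor.

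Fix $\tau$, and let $H$ work for $n$ and $\tau^+$. Let $\theta\ge2^\nu$ be a cardinal such that $H$ has a resolution by free modules of rank $\le\theta$. Choose a $\mu$-directed $P$ with no fine ideal of caliber $((2^\theta)^+,\tau)$. We show that $U^{[P]}\otimes H$ works for $n+1$ and $\tau$.

Let $\Theta$ be $\tau$-small with $|\Theta(U)|\le2^\nu$. Put $\Phi(Z)=\Theta(U\otimes Z)$. This functor is $\tau$-small, $|\Phi(U)|\le2^\nu$, and each $\Phi(Z)$ is a $\tau$-bounded $A$-module via the factor $U$. Put
\[
M_W=\Ext^n_{A^{\otimes n}}\big(H,\Phi(U^{\otimes n}\otimes W)\big).
\]
The lower $\Ext$ groups vanish by the choice of $H$. So by Fact \ref{fact_Tensor} it suffices to prove that $\Hom_A(U^{[P]},M_W)=0$.

\begin{claim}\label{clm_Sep}
Every $M_W$ is $\tau$-separated.
\end{claim}
\begin{proof}
Consider the natural transformation $\delta=(\pi_i-\pi_0)_{i<\tau}:\Phi\to\Phi^\tau$, with image $J$ and cokernel $C$. Each $\Phi(Z)$ is $\tau$-separated, so $\pi_0:\Phi\to\Phi$ factors through $\Phi\to J$. The functor $C$ is $\tau^+$-small and $|C(U)|\le(2^\nu)^\tau=2^\nu$. So the choice of $H$ gives $\Ext^{n-1}(H,C(U^{\otimes n}\otimes W))=0$, and therefore
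\[
\Ext^n\big(H,J(U^{\otimes n}\otimes W)\big)\longrightarrow\Ext^n\big(H,\Phi^\tau(U^{\otimes n}\otimes W)\big)=(M_W)^\tau
\]
is injective. If $x\in M_W$ and $\pi_ix=\pi_0x$ for all $i$, then $x$ has image $0$ on the right, and hence on the left. So $\pi_0x=0$.
\end{proof}

Let $0\ne x\in M_W$. A cocycle representing $x$ is determined by at most $\theta$ values, so $x\in M_{W'}$ for some $W'\subseteq W$ of dimension $\le\theta$. A retraction $W\to W'$ induces an $A$-linear map $M_W\to M_{W'}$ that fixes $x$.

The space $U^{\otimes n}\otimes W'$ has at most $2^\theta$ subspaces of dimension $<\tau$, and each embeds in $U$. Hence $|\Phi(U^{\otimes n}\otimes W')|\le2^\theta$, and $|M_{W'}|\le(2^\theta)^\theta=2^\theta$. By Claim \ref{clm_Sep} and Lemma \ref{lem_Reduced}\eqref{red_Sep}, $\Hom_A(U^{[P]},M_{W'})=0$. So $x$ is not in the image of any homomorphism $U^{[P]}\to M_W$, as required.
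\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_NoK}]
Fix a nonzero base point $u\in U$, and let $\Lambda=A^{\otimes\omega}$ and $Y=U^{\otimes\omega}$. Given $\mu$, partition $\omega$ into blocks of sizes $1,2,3,\dots$. Apply Lemma \ref{lem_Depth} to each block to obtain $\mu$-directed posets $P_i$ for $i<\omega$. Let
\[
H=\bigotimes_{i<\omega}U^{[P_i]},\qquad P=\prod_{i<\omega}P_i,
\]
where the base points are the constant functions with value $u$. Fact \ref{fact_Tensor}, applied to the block of size $n$, gives $\Ext^j_\Lambda(H,Y\otimes W)=0$ for $j<n$. As $n$ is arbitrary, $Y\otimes W\in H^{\pZ}$. The poset $P$ is $\mu$-directed, and
\[
[f_0]\otimes\dots\otimes[f_n]\longmapsto\big[\,p\mapsto f_0(p_0)\otimes\dots\otimes f_n(p_n)\,\big]
\]
defines a $\Lambda$-linear map $H\to Y^{[P]}$. It is nonzero on the tensor of base points.
\end{proof}

We can now prove Theorem \ref{thm_GP}. Assume $\GP$ is deconstructible over every ring. We first show that $\K(\tau,\tau)$ holds for arbitrarily large $\tau$. If not, take $\Lambda$ and $Y$ from Proposition \ref{prop_NoK}. Regard $Y=Y^\Pi$ as a module over $S=\Lambda[\varepsilon]$, and let
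\[
R=\begin{pmatrix}S&Y\\0&k\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
Since $Re=eRe=S$, the left adjoint $Re\otimes_S-$ of $M\mapsto eM$ is exact, and it preserves projectives. Hence
\[
\Ext^1_R(Re\otimes_SN,M)\simeq\Ext^1_S(N,eM).
\]
Given $\mu$, take $H$ and $P$ from the proposition, and let $G=Re\otimes_S\widehat H$. For every set $I$ we have $eR^{(I)}\simeq S^{(I)}\oplus Y^{(I)}$, so Lemma \ref{lem_Fold} gives $\Ext^1_R(G,R^{(I)})=0$. It also gives an exact sequence $0\to G\to T\to G\to0$ with $T$ projective. Thus $G\in\GP$.

The module $D=R(1-e)$ is projective, so all its powers belong to $\GP^{\perp_1}$, and $D^{[P]}$ is a $\mu$-directed colimit of such powers. But $e(D^{[P]})=Y^{[P]}$, so
\[
\Ext^1_R(G,D^{[P]})\simeq\prod_n\Ext^n_\Lambda(H,Y^{[P]})\ne0.
\]
As $R$ does not depend on $\mu$, the class $\GP^{\perp_1}$ is not eventually closed. This contradicts Fact \ref{fact_Closed}.

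Next suppose $\nu$ witnesses $\K(\tau,\tau)$, and let $\lambda>\nu+\tau$ be regular. Then the ordered set $\lambda$ carries a fine ideal $\mathcal{I}$ of caliber $(\tau,\tau)$. For any $f:\lambda\to\tau$, no point lies in $\tau$ many of the sets $\{\xi:f(\xi)\ge i\}$, $i<\tau$. So one of these sets is in $\mathcal{I}$. Therefore every ultrafilter extending the dual filter of $\mathcal{I}$ is $\tau$-indecomposable, and it is uniform by fineness.

Finally, if a regular $\lambda>\tau$ carries such an ultrafilter, then every stationary subset of $\lambda$ consisting of ordinals of cofinality $\tau$ reflects \cite{Prikry}. In $L$, Jensen's square principles \cite{Jensen} give a nonreflecting such set at every sufficiently large successor cardinal. This completes the proof of Theorem \ref{thm_GP}.

\section{Proof of Theorem \ref{thm_Main}}\label{sec_Main}

The equivalence of \eqref{it_VP} and \eqref{it_MD} is part of \cite[Theorem 1.1]{CoxVP}. The implication \eqref{it_VP} $\implies$ \eqref{it_XGP} is \cite[Theorem 1.4(B)]{CoxMD}, the implication \eqref{it_VP} $\implies$ \eqref{it_Loc} is the theorem of \cite{CGR} quoted in the introduction, and \eqref{it_Loc} $\implies$ \eqref{it_Closed} is trivial. To close the cycles we use the following statement:
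\begin{equation}\label{eq_Star}
\begin{gathered}
\text{for every algebra $\Lambda$ and every class $\mathcal{H}$ of $\Lambda$-modules,}\\
\mathcal{H}^{\pZ}\text{ is eventually closed.}
\end{gathered}\tag{*}
\end{equation}

Statement \eqref{it_Closed} implies \eqref{eq_Star} by Fact \ref{fact_Closed}. To see that \eqref{it_XGP} does too, work over $\Lambda[\varepsilon]$ and let $\mathcal{X}=\{\widehat H:H\in\mathcal{H}\}^{\perp_1}$. By Lemma \ref{lem_Fold},
\[
\{\widehat H:H\in\mathcal{H}\}\subseteq\XGP\subseteq{}^{\perp_1}\mathcal{X}.
\]
So $\mathcal{X}=(\XGP)^{\perp_1}$, which is eventually closed by Fact \ref{fact_Closed}. By the same lemma, $Y\in\mathcal{H}^{\pZ}$ if and only if $Y^\Pi\in\mathcal{X}$. Since $Y\mapsto Y^\Pi$ preserves $\omega_1$-directed colimits, \eqref{eq_Star} follows.

It remains to derive Vop\v{e}nka's Principle from \eqref{eq_Star}. First, \eqref{eq_Star} implies $\K(\tau,\tau)$ for some $\tau$. Otherwise take $\Lambda$ and $Y$ from Proposition \ref{prop_NoK}, and let $\mathcal{H}$ be the class of all modules $H$ with $Y\in H^{\pZ}$. Then $\mathcal{H}^{\pZ}$ contains all powers of $Y$, but for every $\mu$ it omits a $\mu$-directed colimit $Y^{[P]}$ of them.

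So fix a regular $\tau$ and a witness $\nu\ge\tau$ to $\K(\tau,\tau)$. By Lemma \ref{lem_Small},
\begin{equation}\label{eq_Preserve}
B\text{ is $\nu$-cyclic and $\Theta$ is $\tau$-small}\ \implies\ \text{every }\Ext^n(B,\Theta(-))\text{ is $\tau$-small}.
\end{equation}
Suppose, toward a contradiction, that $\mathcal{R}$ is a rigid proper class of graphs. Its members are pairwise nonisomorphic, so those below any given cardinality form a set. We may assume they all have size at least $\nu$.

The counterexample to \eqref{eq_Star} will consist of tensor products of two modules. The first factor codes a graph, and the second records only its cardinality. We begin with the first factor; from now on $A$ denotes the algebra of the next lemma.

\begin{lemma}\label{lem_Graphs}
There are an algebra $A$ and $\nu$-cyclic $A$-modules $B_\Gamma$, one for each graph $\Gamma$, such that
\begin{enumerate}
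\item $\Hom_A(B_\Gamma,B_\Delta)\simeq k[\hom(\Gamma,\Delta)]$; and
\item every finitely generated submodule of a direct sum of modules $B_\Gamma$ is finitely presented.
\end{enumerate}
\end{lemma}
\begin{proof}
The first step follows Prze\'zdziecki \cite{Prz}. Let $\mathcal{M}$ be the category of presheaves of vector spaces on a skeleton of the category of countable graphs. Let $M_\Gamma=k[\hom(-,\Gamma)]$. This is the directed union of the $M_F$, where $F$ ranges over countable induced subgraphs of $\Gamma$. By Yoneda's Lemma,
\[
\Hom_{\mathcal{M}}(M_\Gamma,M_\Delta)=\varprojlim_F k[\hom(F,\Delta)].
\]
In a compatible family $(x_F)$, the number of terms of $x_F$ is nondecreasing in $F$. The index poset is $\omega_1$-directed, so this number attains a maximum at some $F_0$. For $F_0\subseteq F\subseteq F'$, restriction is then a bijection from the terms of $x_{F'}$ to those of $x_F$. So the terms glue to finitely many homomorphisms $\Gamma\to\Delta$. Also, finitely many distinct homomorphisms remain distinct on some finite subgraph. Hence the limit is $k[\hom(\Gamma,\Delta)]$.

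Let $\mathcal{D}$ be a set of representatives for the objects of $\mathcal{M}$ whose values all have dimension $\le2^\nu$. Up to isomorphism, $\mathcal{D}$ contains each $M_F$ and is closed under subobjects, quotients, and direct sums of $\nu$ objects. Let $A$ be the algebra $\bigoplus_{C,C'\in\mathcal{D}}\Hom(C,C')$ with a unit adjoined, where products of noncomposable morphisms are $0$. For $M\in\mathcal{M}$, consider the right $A$-module
\[
B(M)=\bigoplus_{C\in\mathcal{D}}\Hom(C,M).
\]
The assignment $M\mapsto B(M)$ preserves kernels and finite direct sums, and $B(C)=1_CA$ is cyclic projective for $C\in\mathcal{D}$.

Any $\nu$ elements of $B(M)$ lie in $B(M')$ for a subobject $M'\subseteq M$ isomorphic to a member of $\mathcal{D}$. So $B(M)$ is $\nu$-cyclic. Also $M$ is the directed union of these $M'$, so
\[
\Hom_A(B(M),B(N))=\varprojlim_{M'}\Hom(M',N)=\Hom(M,N).
\]
A finitely generated submodule of $B(M)$ is the image of $B(f)$ for some $f:C\to M$ with $C\in\mathcal{D}$. The kernel $B(\ker f)$ is cyclic, so this image is finitely presented. Thus $B_\Gamma=B(M_\Gamma)$ is as required.
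\end{proof}

A homomorphism from a $\nu$-cyclic module to a direct sum lands in a finite subsum; otherwise countably many elements would witness the failure, and they lie in a cyclic submodule. So for $\Gamma,\Delta\in\mathcal{R}$ and any space $W$,
\begin{equation}\label{eq_Rigid}
\Hom_A(B_\Delta,B_\Gamma\otimes W)\simeq\begin{cases}W&\text{if }\Delta=\Gamma,\\0&\text{otherwise.}\end{cases}
\end{equation}
The second part of Lemma \ref{lem_Graphs} gives a similar finiteness property for chains.

\begin{lemma}\label{lem_Chain}
Let $N$ be the union of a continuous chain $\langle N_\xi:\xi<\delta\rangle$ of $A$-modules, with $\delta$ a limit ordinal. Suppose each $N_{\xi+1}/N_\xi$ embeds in a direct sum of modules $B_\Gamma$. Then every homomorphism $B_\Delta\to N$ lands in some $N_\xi$.
\end{lemma}
\begin{proof}
Define the level of $x\in N$ to be the least $\xi$ with $x\in N_\xi$; it is $0$ or a successor. Only finitely many levels occur in a finitely generated submodule $C$. This follows by induction on the largest level in $C$: if that level is $\xi+1$, then $C/(C\cap N_\xi)$ is finitely presented, so $C\cap N_\xi$ is finitely generated. Every countable subset of $B_\Delta$ lies in a cyclic submodule, so only finitely many levels occur in the image of $B_\Delta$.
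\end{proof}

\begin{lemma}\label{lem_Local}
Let $\mathcal{R}_0\subset\mathcal{R}$ be a set and let $\Gamma\in\mathcal{R}\setminus\mathcal{R}_0$. There is a complex $\Theta$ of $\tau$-small functors with values in $A$-modules such that, for all $W$:
\begin{enumerate}
\item\label{loc_Neg} $\HH^j\Theta(W)=0$ for $j<0$;
\item\label{loc_Inj} $B_\Gamma\otimes W$ embeds in $\HH^0\Theta(W)$, naturally in $W$; and
\item\label{loc_Perp} $\Theta(W)\in\{B_\Delta:\Delta\in\mathcal{R}_0\}^{\pZ}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We run an additive version of Bousfield's localization construction \cite{Bousfield}. Let $Q_\Delta$ be a projective resolution of $B_\Delta$. Put $Y_0=B_\Gamma\otimes W$. Let $Y_{\xi+1}\supseteq Y_\xi$ be the mapping cone of the evaluation map
\[
\mathrm{ev}: C_\xi=\bigoplus_{\Delta\in\mathcal{R}_0}Q_\Delta\otimes\Hom^\bullet_A(Q_\Delta,Y_\xi)\longrightarrow Y_\xi,
\]
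and take unions at limit stages. Each $Y_\xi=Y_\xi(W)$ is additive and functorial in $W$. Let $\kappa$ be an uncountable regular cardinal above the sizes of the $Q_\Delta$ for $\Delta\in\mathcal{R}_0$. Any chain map $Q_\Delta\to Y_\kappa[n]$ lands in some $Y_\xi[n]$ and becomes null-homotopic at the next stage. So $Y_\kappa$ satisfies \eqref{loc_Perp}.

We show by induction on $\xi$ that
\begin{itemize}
\item $\HH^jY_\xi=0$ for $j<0$;
\item $\HH^0Y_\eta\to\HH^0Y_\xi$ is injective for $\eta<\xi$; and
\item $\Hom_A(B_\Delta,\HH^0Y_\xi)=0$ for $\Delta\in\mathcal{R}_0$.
\end{itemize}
For $\xi=0$ use \eqref{eq_Rigid}. Suppose these hold at $\xi$. Then $E^j_\Delta=\Ext^j_A(B_\Delta,Y_\xi)$ vanishes for $j\le0$. Since $k$ is a field, $\HH^jC_\xi=\bigoplus_\Delta B_\Delta\otimes E^j_\Delta$. So $Y_{\xi+1}$ has no negative cohomology, and
\begin{equation}\label{eq_Layer}
0\longrightarrow\HH^0Y_\xi\longrightarrow\HH^0Y_{\xi+1}\longrightarrow\bigoplus_{\Delta\in\mathcal{R}_0}B_\Delta\otimes E^1_\Delta
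\end{equation}
is exact. By \eqref{eq_Rigid} and the remark preceding it,
\[
\Ext^1_A(B_\Delta,C_\xi)=\Hom_A(B_\Delta,\HH^1C_\xi)=E^1_\Delta.
\]
Here the class of a cocycle $z$ on the right corresponds to the chain map $q\mapsto q\otimes z$, which $\mathrm{ev}$ sends back to $z$. Thus $\mathrm{ev}$ is injective on $\Ext^1_A(B_\Delta,-)$. The long exact sequence now gives
\[
\Hom_A(B_\Delta,\HH^0Y_{\xi+1})=\Ext^0_A(B_\Delta,Y_{\xi+1})=0.
\]
At a limit stage the first two properties hold because cohomology commutes with directed unions. The third follows from \eqref{eq_Layer} and Lemma \ref{lem_Chain}.

Now put
\[
\Theta(W)=\bigcup\{Y_\kappa(W'):W'\subseteq W,\ \dim W'<\tau\}.
\]
This is a complex of $\tau$-small functors. Properties \eqref{loc_Neg} and \eqref{loc_Inj} pass to the directed union. For \eqref{loc_Perp}, use the natural first quadrant spectral sequence
\[
\Ext^i_A\big(B_\Delta,\HH^j\Theta(W)\big)\ \Longrightarrow\ \Ext^{i+j}_A\big(B_\Delta,\Theta(W)\big).
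\]
By \eqref{eq_Preserve} its terms are $\tau$-small functors of $W$. Hence so is each $\Ext^n_A(B_\Delta,\Theta(-))$. For $\Delta\in\mathcal{R}_0$ this functor vanishes on spaces of dimension $<\tau$, where $\Theta$ agrees with $Y_\kappa$. So it vanishes everywhere.
\end{proof}

We turn to the second factor. For a set $D\supseteq\nu$, let $\Inj(\nu,D)$ be the set of injections $\nu\to D$. Then $L_D=k[\Inj(\nu,D)]$ is a right module over the monoid algebra $A'=k[\Inj(\nu,\nu)]$. We take the inclusion $\nu\subseteq D$ as its base point. Any $\nu$ injections factor through a single one, and each injection generates a free submodule. So $L_D$ is $\nu$-cyclic.

\begin{lemma}\label{lem_Large}
Let $\lambda>|D|^\nu$ be regular, and let $\Psi$ be a $\tau$-small functor into vector spaces. Then, over $(A')^{\otimes\omega}$,
\[
\Ext^j\big(L_\lambda^{\otimes\omega},\Psi(L_D^{\otimes\omega})\big)=0\quad\text{for all }j.
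\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq_HomZero}
\Hom_{A'}(L_\lambda,\Psi(L_D))=0\quad\text{for every $\tau$-small }\Psi.
\end{equation}
Let $f$ be such a homomorphism and let $r\in\Inj(\nu,\lambda)$. There are at least $\lambda$ injections $s:\nu\to\lambda$ whose range contains that of $r$. Each $f(s)$ has a support of size $<\tau$ in $\Inj(\nu,D)$, and there are at most $|D|^\nu<\lambda$ such sets. So we find distinct such $s_i$ ($i<\tau$) for which the $f(s_i)$ have a common support $S$ of size $<\tau$.

Choose $u\in\Inj(\nu,\lambda)$ and $a_i\in\Inj(\nu,\nu)$ with $s_i=u\circ a_i$; the $a_i$ are distinct. Let $T$ be a support of $f(u)$ of size $<\tau$. Then $\{t\circ a_i:t\in T\}$ supports $f(s_i)$. Each $t\in T$ is injective, so for each $(t,t')\in T\times S$ at most one $i$ satisfies $t\circ a_i=t'$. Since $|T\times S|<\tau$, some $f(s_i)$ has two disjoint supports and is therefore $0$. As $r$ factors through $s_i$, we get $f(r)=0$. This proves \eqref{eq_HomZero}.

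Next we show by induction on $n$ that, for every $\tau$-small $\Psi$,
\[
\Ext^j_{(A')^{\otimes n}}\big(L_\lambda^{\otimes n},\Psi(L_D^{\otimes n})\big)=0\quad\text{for }j<n.
\]
This is trivial for $n=0$. Assume it for $n$, and put
\[
\Psi'(Z)=\Ext^n_{(A')^{\otimes n}}\big(L_\lambda^{\otimes n},\Psi(Z\otimes L_D^{\otimes n})\big).
\]
This functor is $\tau$-small by \eqref{eq_Preserve}, so $\Hom_{A'}(L_\lambda,\Psi'(L_D))=0$ by \eqref{eq_HomZero}. The induction hypothesis for $\Psi(L_D\otimes-)$ and Fact \ref{fact_Tensor} give the statement for $n+1$.

Finally, for any $n$ write $L_D^{\otimes\omega}=L_D^{\otimes n}\otimes W$ and apply this statement to $\Psi(-\otimes W)$. By Fact \ref{fact_Tensor}, the groups in the lemma vanish for all $j<n$.
\end{proof}

To finish the proof, let $\Lambda=A\otimes(A')^{\otimes\omega}$ and
\[
\mathcal{H}=\{H_\Delta:\Delta\in\mathcal{R}\},\qquad\text{where }H_\Delta=B_\Delta\otimes L_{|\Delta|^+}^{\otimes\omega}.
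\]
By \eqref{eq_Star}, $\mathcal{H}^{\pZ}$ is closed under $\mu$-directed colimits for some regular $\mu\ge\nu$. Let $\mathcal{R}_0$ be the set of members of $\mathcal{R}$ of size $<2^\mu$. Fix $\Gamma\in\mathcal{R}\setminus\mathcal{R}_0$, let $\lambda=|\Gamma|^+$, and take $\Theta$ from Lemma \ref{lem_Local}. For $\nu\subseteq D\subseteq\lambda$ put
\[
X_D=\Theta(L_D^{\otimes\omega}).
\]
By functoriality, this is a complex of $\Lambda$-modules.

\begin{claim}
If $|D|\le\mu$, then $X_D\in\mathcal{H}^{\pZ}$.
\end{claim}
\begin{proof}
Let $\Delta\in\mathcal{R}$. By Fact \ref{fact_Tensor}, it suffices to show that $X_D$ is orthogonal to one of the two factors of $H_\Delta$. If $\Delta\in\mathcal{R}_0$, it is orthogonal to $B_\Delta$ by Lemma \ref{lem_Local}\eqref{loc_Perp}. Otherwise $|\Delta|^+>2^\mu\ge|D|^\nu$. Apply Lemma \ref{lem_Large} to the $\tau$-small functors $\HH^j\Theta$. It shows that every cohomology module of $X_D$ is orthogonal to $L_{|\Delta|^+}^{\otimes\omega}$. Since $X_D$ has no negative cohomology, the same holds for $X_D$.
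\end{proof}

The terms of $\Theta$ are $\tau$-small and $\tau\le\nu\le\mu$. So $X_\lambda$ is the $\mu$-directed union of the $X_D$ with $|D|\le\mu$, and hence $X_\lambda\in\mathcal{H}^{\pZ}$. But by Lemma \ref{lem_Local}\eqref{loc_Neg} and \eqref{loc_Inj},
\[
\Ext^0_\Lambda(H_\Gamma,X_\lambda)=\Hom_\Lambda\big(B_\Gamma\otimes L_\lambda^{\otimes\omega},\ \HH^0\Theta(L_\lambda^{\otimes\omega})\big)
\]
contains an embedding of the nonzero module $H_\Gamma$. This contradiction completes the proof of Theorem \ref{thm_Main}.

\section{Open Questions}

A class can be precovering without being deconstructible \cite{CPT}. So Theorem \ref{thm_GP} rules out the usual route to Gorenstein Projective precovers in ZFC, but it does not decide whether they always exist. If $V=L$, is $\GP$ precovering over the ring constructed in Section \ref{sec_GP}?

The assertion that $\GP$ is deconstructible over every ring follows from a proper class of strongly compact cardinals, and it implies $\K(\tau,\tau)$ for arbitrarily large $\tau$. Does either implication reverse?

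Finally, the algebras used above are large, whereas the torsion classes of \cite{CoxVP} live over $\mathbb{Z}$. Is there a countable ring, or even a finite-dimensional algebra, over which deconstructibility of all classes $\XGP$ implies Vop\v{e}nka's Principle?

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BM} J. Bagaria and M. Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{BT} A. Ben Yassine and J. Trlifaj, \emph{Dualizations of approximations, $\aleph_1$-projectivity, and Vop\v{e}nka's Principles}, Appl. Categ. Structures 32 (2024).

\bibitem{Bousfield} A. K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979).

\bibitem{CG} C. Casacuberta and J. J. Guti\'errez, \emph{Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle}, arXiv:2410.21244.

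\bibitem{CGR} C. Casacuberta, J. J. Guti\'errez, and J. Rosick\'y, \emph{Are all localizing subcategories of stable homotopy categories coreflective?}, Adv. Math. 252 (2014); arXiv:1106.2218.

\bibitem{CS} M. Cort\'es-Izurdiaga and J. \v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.

\bibitem{CoxMD} S. Cox, \emph{Maximum deconstructibility in module categories}, J. Pure Appl. Algebra 226 (2022); arXiv:2012.11084.

\bibitem{CoxVP} S. Cox, \emph{Vop\v{e}nka's Principle, Maximum Deconstructibility, and singly-generated torsion classes}, arXiv:2412.19380.

\bibitem{CPT} S. Cox, A. Poveda, and J. Trlifaj, \emph{Approximation properties of torsion classes}, arXiv:2406.02829.

\bibitem{EGT} P. C. Eklof, K. R. Goodearl, and J. Trlifaj, \emph{Dually slender modules and steady rings}, Forum Math. 9 (1997).

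\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and endomorphism algebras of modules}, 2nd ed., De Gruyter, 2012.

\bibitem{Jensen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972).

\bibitem{Prikry} K. Prikry, \emph{On descendingly complete ultrafilters}, in: Cambridge Summer School in Mathematical Logic, Lecture Notes in Math. 337, Springer, 1973.

\bibitem{Prz} A. J. Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. 257 (2014).

\bibitem{RZ} C. M. Ringel and P. Zhang, \emph{Representations of quivers over the algebra of dual numbers}, J. Algebra 475 (2017).

\bibitem{SS} J. \v{S}aroch and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. 26 (2020).

\bibitem{Zhang} C. Zhang, \emph{Two-sided coherent algebras over any field with $\mathcal{PGF}(R)\subsetneq\mathcal{GP}(R)$}, arXiv:2608.18722.

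\end{thebibliography}

\end{document}
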